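\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Short constructions of diffuse invariant random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\pl}{\partial}
\newcommand{\bs}{\backslash}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  We give a short proof of J.~Raimbault's theorem that the $(4,4,4)$-triangle group has an ergodic invariant random subgroup for which every isomorphism class is a null set. We also reprove his analogous theorem for right-angled reflection lattices of dimension at least $4$. There a counting argument takes the place of Mostow rigidity, and it covers dimension $3$ as well.
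\end{abstract}

\maketitle

A countable group $\Gamma$ acts by conjugation on the compact space $\sub_\Gamma$ of its subgroups, and the invariant Borel probability measures for this action are called {\em invariant random subgroups}, or IRSs \cite{AGV}. Following S.~Thomas \cite{Thomas} we say that an IRS $\mu$ is {\em diffuse} if $\mu\{H : H \cong L\} = 0$ for every group $L$.\footnote{These sets are analytic, hence measurable.} Thomas built the first ergodic examples and asked for more natural ones, which Raimbault \cite{Raimbault} then found in hyperbolic reflection groups. This note gives simpler proofs of both theorems on diffuse IRSs in \cite{Raimbault}. The independent result on faithful and spanning IRSs in that paper is not considered here.

\subsection*{The triangle group}

Let $T_4 \subset \HH^2$ be the triangle all of whose angles are $\pi/4$. For any Coxeter polyhedron $P$ we write $\Gamma_P$ for its reflection group.

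\begin{theo}[{\cite[Theorem 1]{Raimbault}}] \label{main1}
  There is an ergodic diffuse IRS in $\Gamma_{T_4}$.
\end{theo}

The original proof adapts a construction of \cite{7s2} and glues two different polygons in a random order. Invariance is obtained by approximation with periodic gluings. For diffuseness one goes from the group to its angle sequences (by following the generators under an isomorphism and using Kurosh's theorem), then to the isometry class of the polygon, then to countably many conjugacy classes (by Zariski density). One concludes by studying the symmetries of the polygons.

We keep the idea of recording a random sequence in the angles of an infinite polygon, but we start from a {\em fixed} strip of hexagons and attach further copies of the same hexagon to it at random. The shift is then a conjugation in the group, so that invariance is a check on six generators. The random sequence is read directly from the finite subgroups, and the other steps above are not needed.

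\subsection*{Right-angled groups in higher dimensions}

\begin{theo} \label{main2}
  For every $d \ge 3$ and every finite-volume right-angled polyhedron $P \subset \HH^d$ there is an ergodic diffuse IRS in $\Gamma_P$.
\end{theo}

For $d \ge 4$ this is \cite[Theorem 2]{Raimbault}, whose proof relies on Mostow--Prasad rigidity and on the rigidity of right-angled Coxeter groups of infinite rank. The case $d=3$ is left open there. We use no rigidity theorem. We pull back a standard IRS from a free group and count conjugacy classes of involutions. The count drops whenever the random subgroup is enlarged, and this is enough for diffuseness.

\subsection*{Organisation}

Section \ref{sec:prelim} recalls two standard facts, and Section \ref{sec:triangle} contains the whole proof of Theorem \ref{main1}. The remaining sections concern only Theorem \ref{main2}: we give a general criterion in Section \ref{sec:criterion} and check it for right-angled groups in Section \ref{sec:right_angled}.


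\section{Preliminaries} \label{sec:prelim}

For a countable set $D$ we denote by $2^D$ the space of its subsets. We denote by $\nu$ the law of the random subset which contains each element independently with probability $1/2$. When $D$ is an infinite group, $\nu$ has no atoms and is invariant and ergodic under left translations.

\subsection{Finite-index subgroups}

\begin{lem} \label{induction}
  If a finite-index subgroup $\Lambda$ of $\Gamma$ has an ergodic diffuse IRS $\mu$, then $\Gamma$ has one too.
\end{lem}

\begin{proof}
  The average of the conjugates $g_*\mu$ over $g\Lambda \in \Gamma/\Lambda$ is an IRS of $\Gamma$. It agrees with $\mu$ on all $\Gamma$-invariant sets, and isomorphism classes are such sets.
\end{proof}

\subsection{Coxeter polyhedra} \label{poincare}

A Coxeter polyhedron is a convex polyhedron $P \subset \HH^d$ whose dihedral angles are of the form $\pi/m$ with $m \ge 2$ an integer. Its family of facets (faces of codimension $1$) is locally finite but may be infinite. We use Poincar\'e's theorem in the following form \cite[Chapter 5]{VS}.
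\begin{itemize}
\item The group $\Gamma_P$ generated by the reflections in the facets is discrete, and each of its orbits meets $P$ exactly once.
\item The stabiliser of a point of $P$ is generated by the reflections in the facets containing it.
\item Defining relations for $\Gamma_P$ are $s^2 = 1$ for each facet and $(st)^m = 1$ for each pair of facets meeting at an angle $\pi/m$.
\end{itemize}
A finite subgroup of $\Gamma_P$ fixes a point of $\HH^d$, so it is conjugate into the stabiliser of a point of $P$. We call the $\Gamma_P$-translates of $P$ {\em tiles}. If a Coxeter polyhedron $Q$ is a union of tiles then $\Gamma_Q$ is a subgroup of $\Gamma_P$, and its index is the number of these tiles.


\section{A diffuse IRS in the triangle group} \label{sec:triangle}

\subsection{Construction}

Give the label $m$ to a vertex of angle $\pi/m$. Doubling a polygon along a side halves the labels at the ends of this side (a label $1$ means that the vertex disappears) and repeats the others in mirror order. Starting from $T_4$, three doublings give the cyclic sequences
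\[
(4,4,4) \longrightarrow (4,2,4,2) \longrightarrow (4,4,2,2,2) \longrightarrow (4,4,4,4,2,2),
\]
the last doubling being along a side with two right angles. Let $P$ be the resulting hexagon, with vertices $v_1, \ldots, v_6$ in the order displayed. The group $\Gamma_P$ has index $8$ in $\Gamma_{T_4}$, so by Lemma \ref{induction} we may work in $\Gamma_P$.

Let $\alpha, \beta, \gamma$ be the reflections in the pairwise disjoint sides $v_1v_2$, $v_3v_4$, $v_5v_6$. The group $D = \langle \alpha, \beta \rangle$ is infinite dihedral, and the tiles $gP$ for $g \in D$ form a bi-infinite strip. For $a \in 2^D$ we attach a {\em tooth} $g\gamma P$ to the tile $gP$ whenever $g \in a$:
\[
P_a = \bigcup_{g \in D} gP \;\cup\; \bigcup_{g \in a} g\gamma P.
\]
The sides along which we glue are pairwise disjoint and the angles of $P$ are at most $\pi/2$, so $P_a$ is convex. Its boundary consists of two polygonal lines. The first is made of the $D$-translates of $v_2v_3$ and has only labels $2$. The second contains, for each $g \in D$, an arc from $gv_4$ to $gv_1$. The ends of this arc have label $2$, and its interior vertices are
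\begin{equation} \label{labels}
  \begin{array}{lll}
    gv_5,\ gv_6 & \text{with labels } 2,2 & \text{if } g \notin a, \\[2pt]
    g\gamma v_4,\ g\gamma v_3,\ g\gamma v_2,\ g\gamma v_1 & \text{with labels } 4,4,4,4 & \text{if } g \in a.
  \end{array}
\end{equation}
Thus $P_a$ is a Coxeter polygon. We put $H_a = \Gamma_{P_a} \le \Gamma_P$, so that
\begin{equation} \label{equivariance}
  gH_ag^{-1} = H_{ga} \quad \text{for all } g \in D.
\end{equation}
Whether a given side of a tile lies in $\pl P_a$ depends on finitely many coordinates of $a$. Hence the sets $\{a : h \in H_a\}$ are open and $a \mapsto H_a$ is Borel. Writing $e$ for the identity element, we define a probability measure on $\sub_{\Gamma_P}$ by
\[
\mu = \frac 23 \left( \int_{2^D} \delta_{H_a}\, d\nu(a) + \int_{\{a \,:\, e \in a\}} \delta_{\gamma H_a \gamma}\, d\nu(a) \right).
\]

\begin{lem} \label{irs}
  The measure $\mu$ is an ergodic IRS of $\Gamma_P$.
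\end{lem}

\begin{proof}
  The first integral is invariant under $\alpha$ and $\beta$ by \eqref{equivariance}. It is invariant under the three generators other than $\alpha, \beta, \gamma$ because they belong to every $H_a$. These five generators also preserve the second integral: if $e \in a$ then the five free sides of the tooth $\gamma P$ lie in $\pl P_a$, so $s \in \gamma H_a\gamma$ for each generator $s \neq \gamma$. Finally, $\gamma$ belongs to $H_a$ when $e \notin a$, and it exchanges the two integrands when $e \in a$. So $\mu$ is invariant.

  If $E \subset \sub_{\Gamma_P}$ is an invariant Borel set then $\{a : H_a \in E\}$ is $D$-invariant by \eqref{equivariance}, hence null or conull. This set is equal to $\{a : \gamma H_a \gamma \in E\}$, so $\mu(E)$ is $0$ or $1$.
\end{proof}

\subsection{Diffuseness}

The idea of comparing finite subgroups in the abelianisation, used in the next proof, comes from Radcliffe \cite{Radcliffe}.

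\begin{lem} \label{reading}
  For any group $L$ there are at most countably many $a \in 2^D$ with $H_a \cong L$.
\end{lem}

\begin{proof}
  By \ref{poincare}, every finite subgroup of $H_a$ is conjugate into the stabiliser $G_v$ of a vertex $v$ of $P_a$. The only fixed point of $G_v$ is $v$, and distinct vertices lie in distinct orbits. So the vertices correspond bijectively to the conjugacy classes of maximal finite subgroups, and the label of $v$ is $|G_v|/2$.

  As all labels are even, the abelianisation of $H_a$ is the $\ZZ/2$-vector space with basis the sides of $P_a$. The image of $G_v$ is spanned by the two sides at $v$. Hence two distinct vertices are joined by a side exactly when the images of their groups intersect nontrivially. The abstract group $H_a$ therefore determines $\pl P_a$ as a labelled graph.

  Identify $D$ with $\ZZ$ by numbering the tiles along the strip. By \eqref{labels} the maximal runs of labels $4$ correspond to the elements of $a$, and the runs of two successive elements $k < l$ are separated by $3(l-k)-2$ vertices. So $H_a$ determines $a$ up to a translation or a reflection of $\ZZ$.
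\end{proof}

Since $\nu$ has no atoms and $\gamma H_a\gamma \cong H_a$, Lemma \ref{reading} shows that $\mu$ is diffuse. With Lemmas \ref{irs} and \ref{induction} this proves Theorem \ref{main1}.


\section{Diffuse IRSs from a free quotient} \label{sec:criterion}

For a group $H$ let $I(H)$ be the graph whose vertices are the involutions of $H$, two of them being joined when they commute. Its quotient by conjugation is the invariant used in \cite{CEPR} to recognise right-angled Coxeter groups.

\begin{prop} \label{criterion}
  Let $\Lambda$ be a countable group with finitely many conjugacy classes of finite subgroups, and let $\pi$ be a morphism from $\Lambda$ onto a free group $\langle t, u \rangle$ of rank $2$. Assume that:
  \begin{enumerate}
  \item \label{centraliser} the centraliser of every involution of $\Lambda$ is contained in $M = \ker \pi$;
  \item \label{component} some connected component of $I(\Lambda)$ is invariant under conjugation.
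  \end{enumerate}
  Then $\Lambda$ has an ergodic diffuse IRS.
\end{prop}

The IRS will be a version of the percolation examples familiar from lamplighter groups (see \cite{AGV, BGK}). We need a classical observation, in the spirit of the theorems of Steinhaus and Sperner.

\begin{lem} \label{antichain}
  If no member of a Borel set $E \subset 2^\ZZ$ is strictly contained in another, then $\nu(E) = 0$.
\end{lem}

\begin{proof}
  Let $\sigma_n$ be the measure-preserving map which flips the $n$th coordinate. Approximating $E$ by sets which depend on finitely many coordinates, we see that $\nu(E \cap \sigma_n E) \to \nu(E)$ as $n \to \infty$. But $E \cap \sigma_n E$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
  The elements $u_n = t^nut^{-n}$, $n \in \ZZ$, freely generate a subgroup $U$. For $a \in 2^\ZZ$ let $K_a$ be the normal closure in $U$ of $\{u_n : n \in a\}$, and let $N_a = \pi^{-1}(K_a)$. The map $a \mapsto N_a$ is continuous and strictly increasing for inclusion. As $uK_au^{-1} = K_a$ and $tK_at^{-1} = K_{a+1}$, it sends $\nu$ to an ergodic IRS of $\Lambda$.

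  Fix an involution $s$ in the component given by \eqref{component}. Let $B_r$ be the ball of radius $r$ around $s$ in $I(\Lambda)$, and put
  \[
  c_r(a) = \text{the number of $N_a$-conjugacy classes which meet } B_r.
  \]
  This number is finite. Indeed, two commuting involutions generate a finite group, so ordered pairs of them fall into finitely many $\Lambda$-conjugacy classes. The neighbours of an involution thus form finitely many orbits under its centraliser. By \eqref{centraliser} the graph $M \bs I(\Lambda)$ is then locally finite, so $B_r$ meets finitely many $M$-classes. Moreover $c_r$ is Borel, since the conjugacy of two given elements in $N_a$ is an open condition on $a$.

  We claim that the sequence $c(a) = (c_r(a))_{r \ge 0}$ differs from $c(b)$ whenever $a \subsetneq b$. Take $g \in N_b \setminus N_a$. The involutions $s$ and $gsg^{-1}$ are conjugate in $N_b$. They are not conjugate in $N_a$, because $N_a$ contains the centraliser of $s$ and does not contain $g$. By \eqref{component} both lie in some $B_r$, and as $N_a \subset N_b$ we get $c_r(b) < c_r(a)$. By Lemma \ref{antichain}, every fibre of $c$ is therefore a null set.

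  By \eqref{centraliser} all involutions lie in $M$, so $I(N_a) = I(\Lambda)$ and $c(a)$ depends only on the isomorphism type of the pair $(N_a, s)$. An isomorphism from $N_a$ to a given countable group $L$ can send $s$ to only countably many elements. So $\{a : N_a \cong L\}$ is covered by countably many fibres of $c$, and it is null.
\end{proof}


\section{Right-angled reflection groups} \label{sec:right_angled}

Let $P \subset \HH^d$ be as in Theorem \ref{main2}. We use the same letter for a facet and for the reflection in it. The {\em dual graph} of a polyhedron has the facets as vertices, two of them being joined when they meet in $\HH^d$.

\subsection{Construction}

\begin{lem} \label{three_facets}
  There is a right-angled polyhedron $Q$, made of finitely many tiles, with three facets $\alpha, \beta, \gamma$ at pairwise distance at least $3$ in its dual graph. The set $S_0$ of all the other facets spans a connected subgraph.
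\end{lem}

\begin{proof}
  Let $S$ be the set of facets of $P$. The complement of the dual graph of $P$ is connected: otherwise $S$ would split into two mutually orthogonal families, and the lattice $\Gamma_P$ would act reducibly on $\RR^{d,1}$. So there is a sequence $s_1, s_2, \ldots$ in $S$, periodic of some period $p$, in which every facet occurs and consecutive terms are disjoint.

  Put $P_i = s_1 \cdots s_iP$ and $Q_n = P_0 \cup \cdots \cup P_n$. As consecutive terms are disjoint, each $P_n$ is glued to $Q_{n-1}$ along a whole facet, so $Q_n$ is a right-angled polyhedron by induction. A facet of $Q_n$ is a union of translates of a single $s \in S$ lying in consecutive tiles, and it cannot continue from $P_{i-1}$ to $P_i$ when $s_i = s$. It is thus made of at most $p$ such translates. Hence the dual graph of $Q_n$ has degrees at most $p|S|$, while its number of vertices tends to infinity. For large $n$ the polyhedron $Q = Q_n$ has three facets at the required distance.

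  In the projective model the closure of $Q$ is a convex polytope. Two facets with a common ideal vertex are at distance at most $2$, since the link of this vertex is a Euclidean box of dimension $d-1 \ge 2$. So the closures of $\alpha, \beta, \gamma$ are disjoint balls in the boundary of the polytope, which is a sphere of dimension at least $2$. Removing these balls and the finitely many ideal vertices leaves a connected set. The facets in $S_0$ cover it by nonempty relatively closed subsets, so they span a connected graph.
\end{proof}

\subsection{Verification}

Killing the generators in $S_0$ defines a morphism $\pi$ from $\Gamma_Q$ onto $\langle\alpha\rangle \ast \langle\beta\rangle \ast \langle\gamma\rangle$. In this free product the words of even length form a free group $F$ with basis $\alpha\beta, \alpha\gamma$. The group $\Lambda = \pi^{-1}(F)$ has index $2$ in $\Gamma_Q$. It thus has finite index in $\Gamma_P$, and finitely many conjugacy classes of finite subgroups by \ref{poincare}. Theorem \ref{main2} now follows from Lemma \ref{induction}, Proposition \ref{criterion} and the next lemma.

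\begin{lem}
  The morphism $\pi : \Lambda \to F$ satisfies conditions \eqref{centraliser} and \eqref{component} of Proposition \ref{criterion}.
\end{lem}

\begin{proof}
  Up to conjugacy in $\Gamma_Q$, an involution $x$ is the product of the reflections in some facets with a common point. These facets intersect in a face $E$ of $Q$, which spans the fixed subspace $Y$ of $x$. Let $W$ be generated by the reflections in all facets meeting $E$. Among these are the reflections of $Y$ in the facets of $E$, so the $W$-translates of $E$ cover $Y$. If $g$ commutes with $x$ and $y \in E$ then $gy \in Y$, so $wgy \in E$ for some $w \in W$. By \ref{poincare} we get $wgy = y$ and then $wg \in W$. Thus $W$ contains the centraliser of $x$. At most one of $\alpha, \beta, \gamma$ meets $E$, so $\pi(W)$ has order at most $2$ and intersects $F$ trivially. This proves \eqref{centraliser}.

  By Lemma \ref{three_facets} the set $S_0$ lies in a single component of $I(\Lambda)$. Every generator of $\Gamma_Q$ commutes with an element of $S_0$, either itself or one of its neighbours, so conjugation by it preserves this component. This proves \eqref{component}.
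\end{proof}


\end{document}
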